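# A short proof that private kernel permutation tests are minimax optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Schrab introduced the differentially private permutation tests dpMMD and dpHSIC. Their main theorem says that these tests are private, valid and minimax optimal in the kernel metrics. We give a short proof that treats both tests at once and never estimates a permutation quantile. It needs no condition on the ratio of the sample sizes, which answers a question of theirs. We also show that the dependence of their lower bound on the type II error is incorrect for some δ > 0, and we replace it by the sharp dependence.

## 1. Setting, known results, and what is new

### The test

Permutations act on data sets $x=(x_1,\dots,x_N)$ by $x\mapsto x^\pi$, with $(x^\pi)^\tau=x^{\pi\tau}$. Under the null hypothesis, $X^\pi$ has the same law as $X$ for every $\pi$.

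Two data sets are *neighbours* if they differ in at most one record. Let $\varepsilon>0$ and $\delta\in[0,1)$. A test is *$(\varepsilon,\delta)$-private* if the probabilities $p,p'$ of either decision on any two neighbours satisfy $p\le e^\varepsilon p'+\delta$.

Let $T$ be a statistic with $|T(x^\pi)-T(x'^\pi)|\le\Delta$ for all $\pi$ and all neighbours $x,x'$. Put
$$\xi=\varepsilon+\log\frac1{1-\delta},\qquad \sigma=\frac{2\Delta}{\xi}.$$
Let $\pi_0$ be the identity. Independently draw uniform permutations $\pi_1,\dots,\pi_B$ and variables $\zeta_0,\dots,\zeta_B$ with the Laplace density $\frac12e^{-|z|}$. Set
$$T_i=T(X^{\pi_i}),\qquad M_i=T_i+\sigma\zeta_i,\qquad R=\#\{1\le i\le B: M_i\ge M_0\}.$$
At level $\alpha\in(0,1)$, the test of Kim and Schrab [KS] rejects when $(1+R)/(B+1)\le\alpha$. Equivalently, it rejects when
$$R<r:=\lfloor\alpha(B+1)\rfloor .$$

### The two kernel problems

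Let $k,\ell$ be kernels with $0\le k\le K$ and $0\le\ell\le L$. As usual, their feature maps $\varphi,\psi$ are measurable and take values in separable Hilbert spaces. In both problems $T=\|V\|$, and $D$ denotes the population discrepancy.

**Two samples (dpMMD).** We observe $n$ independent draws from $P$, followed by $m\ge n$ independent draws from $Q$. The null is $P=Q$, and $x^\pi=(x_{\pi(i)})_{i\le n+m}$. Take
$$V(x)=\frac1n\sum_{i\le n}\varphi(x_i)-\frac1m\sum_{i>n}\varphi(x_i),\qquad \Delta=\frac{\sqrt{2K}}n,\qquad D=\|\mathbb E_P\varphi-\mathbb E_Q\varphi\|.$$

**Independence (dpHSIC).** We observe $n\ge2$ i.i.d. pairs $(Y_i,Z_i)$. The null is independence, and $x^\pi=((y_i,z_{\pi(i)}))_{i\le n}$. With bars denoting sample means, take
$$V(x)=\frac1n\sum_i\varphi(y_i)\otimes\psi(z_i)-\bar\varphi\otimes\bar\psi,\qquad \Delta=\frac{4(n-1)\sqrt{KL}}{n^2},$$
$$D=\|\mathbb E[\varphi(Y)\otimes\psi(Z)]-\mathbb E\varphi(Y)\otimes\mathbb E\psi(Z)\|.$$

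The *minimax separation* $\rho^*$ is the infimum of those $\rho$ for which the minimax type II error over $\{D\ge\rho\}$, among $(\varepsilon,\delta)$-private level-$\alpha$ tests, is at most $\beta$.

### The theorem of Kim and Schrab

The main theorem of [KS] has three parts. Theorem numbers refer to the revised arXiv version.

1. The test is private and has level $\alpha$ (Theorems 1, 2, 5 and 6).

2. Let $\alpha+\beta<1$ and $\Lambda=\max\{\log\frac1\alpha,\log\frac1\beta\}$. The type II error is at most $\beta$ once
$$D\ge C\max\Big\{\sqrt{\Lambda/n},\ \Lambda/(n\xi)\Big\}.\tag{1}$$
This assumes $B\ge6\alpha^{-1}\log(2/\beta)$. For dpMMD it also assumes $m\le\tau n$, and $C$ depends on $\tau$ (Theorems 7 and 14).

3. For non-constant translation invariant kernels on Euclidean space and $\alpha,\beta<1/5$, it is stated that
$$\rho^*\ge c\,\min\Big\{1,\ \max\Big\{\sqrt{\tfrac{\log(1/(\alpha+\beta))}{n}},\ \tfrac{\log(1/\beta)}{n\xi}\Big\}\Big\},\tag{2}$$
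where $c>0$ depends only on the kernels (Theorems 8 and 15).

Their proof of (1) rewrites the test in terms of an empirical quantile. It compares this with a population quantile by a Chernoff bound, and splits the latter into a permutation part and a noise part. It then uses four separate concentration results. These include Kim's inequality for the permuted MMD [K1], and an inequality for permuted U-statistics [KBW] combined with a comparison of U- and V-statistics.

The later private and robust analyses known to me build on this framework [SK, S, K2]. Without privacy, Domingo-Enrich, Dwivedi and Mackey [DDM1, DDM2] obtain refined bounds on permutation thresholds, and [DDM1] allows $B\ge1/\alpha-1$. Maillard and Saumard [MS] analyse two-sample permutation tests through variance-sensitive inequalities, proved with exchangeable pairs and transposition walks.

### Results

Throughout, $\beta\in(0,1)$ and $u=\log\frac6{\alpha\beta}$.

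**Theorem A.**

(a) For every statistic as above, the test is $(\xi,0)$-private and $(\varepsilon,\delta)$-private, even conditionally on the permutations.

(b) Its type I error equals $r/(B+1)\le\alpha$.

(c) If $B+1\ge1/\alpha$, then dpMMD and dpHSIC have type II error at most $\beta$ whenever
$$D\ge12\Delta\sqrt{nu}+8\Delta u/\xi .$$

If $\alpha+\beta<1$, then $\Lambda>\log2$ and so $u\le5\Lambda$. Also $n\Delta$ is at most $\sqrt{2K}$ or $4\sqrt{KL}$. Hence (c) gives (1) with no condition on $m/n$; whether this is possible is asked in [KS, §5.1]. The condition on $B$ is the weakest possible, since otherwise the test never rejects.

For the lower bound, put
$$\gamma=\frac{\delta}{e^\varepsilon-1},\qquad A=\log\Big(1+\frac1{2\gamma}\Big),\qquad h=\frac{\min\{\log(1/\beta),A\}}{\varepsilon},$$
with $A=\infty$ if $\delta=0$. Choose any points $a_\pm,b_\pm$. In the two problems respectively, let
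$$d=\tfrac12\|\varphi(a_+)-\varphi(a_-)\|,\qquad d=\tfrac14\|\varphi(a_+)-\varphi(a_-)\|\,\|\psi(b_+)-\psi(b_-)\|.$$
The hypothesis in [KS] is that each kernel has the form $\kappa(x-y)$, with $\kappa(0)-\kappa(z)\ge\eta>0$ for some $z$. This gives $d\ge\sqrt{\eta/2}$ and $d\ge\sqrt{\eta_Y\eta_Z}/2$ respectively.

**Theorem B.** If $\alpha,\beta<1/5$, then
$$\rho^*\ge d\,\min\Big\{1,\ \max\Big\{\sqrt{\tfrac{\log(1/(\alpha+\beta))}{5n}},\ \tfrac{h}{150\,n}\Big\}\Big\}.$$

For $\delta=0$ this is (2). For fixed $\beta$ it gives (2) for all $(\varepsilon,\delta)$. **We do not prove (2) uniformly in both $\beta$ and $\delta$, because that statement is false.** Section 5 gives a counterexample, and shows that Theorem B is sharp for all $(\varepsilon,\delta)$ when $\alpha\asymp\beta$.

### What is new

The main simplification is the proof of (c), which has two steps.

* Markov's inequality reduces the test to a comparison with **one** permuted statistic. This loses a factor $2/\alpha$, which exponential tails turn into the $\log(1/\alpha)$ required in (1).
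* The vector $V$ has permutation mean **exactly zero**. The sensitivity bound, already needed for privacy, then gives concentration over the permutation as well as over the data.

The only concentration tools imported are the textbook inequalities of McDiarmid and Efron–Stein. No lemma of [KS] is used.

The individual devices have precedents. Markov's inequality for $R$ is used to prove consistency in [Sa]. Bounded-difference concentration for permutations goes back to Maurey [M]. The proof of (a) condenses that of [KS] and resembles the analysis of "report noisy max" [DR]. The proof of (b) is standard [HG]. Theorem B uses Le Cam's two-point method and the coupling method of [ASZ], on the same two-point distributions as [KS].

The $L_2$ and U-statistic results of [KS] are not treated here.

## 2. Privacy and level

**Proof of Theorem A(a).** If $r=0$ the test never rejects, so assume $1\le r\le B$. Fix $\pi_i$ and $\zeta_i$ for all $i\ge1$. The test rejects exactly when $\zeta_0>\theta(x)$, where $\theta(x)$ is the $r$-th largest of the numbers
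$$\zeta_i+\frac{T(x^{\pi_i})-T(x)}{\sigma},\qquad 1\le i\le B.$$
Passing to a neighbour moves each of these numbers, and hence $\theta$, by at most $2\Delta/\sigma=\xi$. Such a shift changes the Laplace density by a factor of at most $e^\xi$. So $p\le e^\xi p'$ for either decision, and this survives averaging over the fixed variables. Finally,
$$p\le(1-\delta)p+\delta\le e^\varepsilon p'+\delta.\qquad\square$$

**Proof of Theorem A(b).** Let $\tau$ be a further independent uniform permutation. Under the null, replacing $X$ by $X^\tau$ does not change the joint law of $M_0,\dots,M_B$. It replaces $\pi_0,\dots,\pi_B$ by $\tau,\tau\pi_1,\dots,\tau\pi_B$, which are i.i.d. So the $M_i$ are exchangeable. They are almost surely distinct, so $R$ is uniform on $\{0,\dots,B\}$. $\square$

## 3. Power

**Lemma 1.** If $B+1\ge1/\alpha$, then $\mathbb P(\text{accept})\le\frac2\alpha\,\mathbb P(M_1\ge M_0)$.

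*Proof.* Since $r\ge1$, we have $\alpha B<r+1\le2r$. By Markov's inequality,
$$\mathbb P(R\ge r)\le\frac{B}{r}\,\mathbb P(M_1\ge M_0)\le\frac2\alpha\,\mathbb P(M_1\ge M_0).\qquad\square$$

We use two textbook facts about a real function $f$ of independent variables [BLM, Theorems 3.1 and 6.2].

* *Efron–Stein:* $\operatorname{Var}f\le\frac12\sum_i\mathbb E(f-f^{(i)})^2$, where $f^{(i)}$ has the $i$-th variable resampled.
* *McDiarmid:* if changing the $i$-th variable moves $f$ by at most $c_i$, then $\mathbb P(f-\mathbb Ef>t)\le\exp(-2t^2/\sum_ic_i^2)$ for $t>0$.

The following consequence is standard.

**Lemma 2.** Let $F$ be a function of independent variables with values in a separable Hilbert space. Suppose that changing the $i$-th variable moves $F$ by at most $c_i$, and that $\sum_ic_i^2\le2s^2$. Then
$$\mathbb P\big(\|F-\mathbb EF\|>s(1+\sqrt u)\big)\le e^{-u}.$$

*Proof.* Summing Efron–Stein over an orthonormal basis gives $\mathbb E\|F-\mathbb EF\|^2\le s^2$. So $f=\|F-\mathbb EF\|$ has mean at most $s$. Apply McDiarmid to $f$ with $t=s\sqrt u$. $\square$

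The next lemma is all we need about kernels. Part (i) also shows that the stated values of $\Delta$ are valid sensitivity bounds.

**Lemma 3.** In both problems the following hold.

(i) For every $\pi$, changing one record of $x$ moves $V(x^\pi)$ by at most $\Delta$. The function $V$ itself has difference bounds $c_i$ with $\sum_ic_i^2\le2n\Delta^2$.

(ii) For fixed $x$, the vector $V(x^\pi)$ depends only on $\pi(1),\dots,\pi(n)$. It has mean zero when $\pi$ is uniform.

(iii) $\|\mathbb EV(X)\|\ge D/2$.

*Proof.* We have $\|\varphi(y)-\varphi(y')\|^2=k(y,y)+k(y',y')-2k(y,y')\le2K$. Likewise $\|\psi(z)-\psi(z')\|^2\le2L$.

*Two samples.* Changing a record moves $V$ by at most $\Delta$ if it is in the first group, and by at most $n\Delta/m\le\Delta$ if it is in the second. Hence $\sum_ic_i^2\le n\Delta^2(1+n/m)$, which gives (i). The first group determines the second, and both permuted group means have the pooled mean as their expectation. This gives (ii). Finally, $\|\mathbb EV(X)\|=D$.

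*Independence.* Write $V=\frac1n\sum_i\varphi(y_i)\otimes(\psi(z_i)-\bar\psi)$. Changing one $y_i$ moves $V$ by at most
$$\frac1n\cdot\sqrt{2K}\cdot\frac{n-1}n\sqrt{2L}=\frac\Delta2.$$
By symmetry, so does changing one $z_i$. Changing one record of $x$ changes one $y$ and one $z$ in $x^\pi$, which gives (i). Each $\psi(z_{\pi(i)})$ has mean $\bar\psi$, which gives (ii). Expanding $\mathbb E[\bar\varphi\otimes\bar\psi]$ gives $\|\mathbb EV(X)\|=(1-1/n)D$. $\square$

**Proof of Theorem A(c).** *The observed statistic.* By Lemma 2 and Lemma 3(i) and (iii), with probability at least $1-e^{-u}$,
$$T_0\ge D/2-\Delta\sqrt n\,(1+\sqrt u).\tag{3}$$

*One permuted statistic.* Fix the data $x$, and generate $\pi=\pi_1$ by the Fisher–Yates shuffle. That is, $\pi=\tau_1\cdots\tau_N$, where $\tau_i$ swaps $i$ with an independent uniform $J_i\in\{i,\dots,N\}$. Then
$$\pi(i)=\tau_1\cdots\tau_{i-1}(J_i).$$
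So the $N!$ choices of $(J_i)$ give distinct permutations, and $\pi$ is uniform. By the same formula and Lemma 3(ii), $V(x^\pi)$ is a mean-zero function of $J_1,\dots,J_n$ alone.

Changing $J_i$ to $J_i'$ alters $\tau_i$ only at $i$, $J_i$ and $J_i'$. It therefore alters at most three records of $x^\pi$, and moves $V(x^\pi)$ by at most $3\Delta$. By Lemma 2, with probability at least $1-e^{-u}$,
$$T_1\le3\Delta\sqrt{n/2}\,(1+\sqrt u).\tag{4}$$

*The noise.* Let $q$ satisfy $\mathbb P(\zeta_0\ge q)\le e^{-u}/2$. By symmetry, $\zeta_1-\zeta_0<2q$ with probability at least $1-e^{-u}$.

*Conclusion.* Since $u>\log6$, we have $(1+3/\sqrt2)(1+\sqrt u)\le6\sqrt u$. So (3), (4) and the noise bound force $M_0>M_1$ whenever
$$D\ge12\Delta\sqrt{nu}+4\sigma q.\tag{5}$$
Lemma 1 then bounds the type II error by $\frac2\alpha\cdot3e^{-u}=\beta$. For Laplace noise, take $q=u$. $\square$

### The general power theorems

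Lemma 1 also gives the two results of [KS] for arbitrary statistics.

Their Theorem 3 says that, for fixed $\alpha$, the condition $\mathbb P(M_1\ge M_0)\to0$ implies consistency for any sequence $B_n>1/\alpha-1$. This is immediate from Lemma 1.

For their Theorem 4, let $v=\operatorname{Var}T_0+\operatorname{Var}T_1$, let $B+1\ge1/\alpha$, and suppose that
$$\mathbb ET_0-\mathbb ET_1\ge\sqrt{6v/(\alpha\beta)}+4\Delta u/\xi .$$
Since $\operatorname{Var}(T_0-T_1)\le2v$, Chebyshev's inequality gives $T_0-T_1\ge2\sigma u$ except with probability at most $\alpha\beta/3$. Also $\zeta_1-\zeta_0<2u$ except with probability at most $\alpha\beta/6$. By Lemma 1, the type II error is at most $\beta$.

Finally, the consistency of dpMMD and dpHSIC for fixed $D>0$ and $n\xi\to\infty$ follows by applying Theorem A(c) for each fixed $\beta$.

## 4. The lower bound

**Proof of Theorem B.** Suppose that a private level-$\alpha$ test has type II error at most $\beta$ on $\{D\ge dt\}$, where $0<t<1$. It suffices to show that $t$ is at least each term in the maximum. If the minimax error is not attained, apply this with $\beta'\downarrow\beta$.

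*Reduction to coin tossing.* Let $W_1,\dots,W_n$ be i.i.d. signs, and let $S_1,S_2,\dots$ be independent fair signs. For two samples, use the samples $(a_{W_i})_{i\le n}$ and $(a_{S_j})_{j\le m}$. For independence, use the pairs $(a_{S_i},b_{S_iW_i})$. In both cases the null holds if $\mathbb EW_i=0$, and $D=dt$ if $\mathbb EW_i=t$. Call these two laws of $W$ $p_0$ and $p_t$.

Let $f(w)$ be the acceptance probability given $W=w$. Then $\mathbb E_0(1-f)\le\alpha$ and $\mathbb E_tf\le\beta$. Each $W_i$ affects only one record, and $\delta=(e^\varepsilon-1)\gamma$. So privacy gives, for neighbouring $w,w'$,
$$f(w)+\gamma\le e^\varepsilon\big(f(w')+\gamma\big).\tag{6}$$

*The sampling term.* By Cauchy–Schwarz,
$$\alpha+\beta\ge\sum_w\min(p_0,p_t)\ge\frac12\Big(\sum_w\sqrt{p_0p_t}\Big)^2=\frac12\Big(\frac{1+\sqrt{1-t^2}}2\Big)^n\ge\frac12e^{-nt^2}.$$
The last step uses $(1+\sqrt{1-t^2})/2\ge1-t^2/2\ge e^{-t^2}$. Since $\alpha+\beta<2/5$, it follows that
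$$nt^2\ge\log\frac1{2(\alpha+\beta)}\ge\frac15\log\frac1{\alpha+\beta}.$$

*The privacy term.* Couple $W\sim p_0$ and $W'\sim p_t$ so that each coordinate differs with probability $t/2$. Let $H$ be their Hamming distance. By Markov's inequality, the events
$$f(W)\le\tfrac12,\qquad f(W')\ge2\beta,\qquad H\ge5nt$$
have probabilities at most $2\alpha$, $\frac12$ and $\frac1{10}$. These sum to less than one, so some outcome avoids all three events. Iterating (6) for that outcome gives, with $\mu=\max\{\beta,\gamma\}$,
$$e^{5nt\varepsilon}\ge\frac{1/2+\gamma}{2\beta+\gamma}\ge1+\frac1{30\mu}\ge\Big(1+\frac1{2\mu}\Big)^{1/15}.$$
The middle step uses $\frac12-2\beta\ge\frac1{10}$, and the last is Bernoulli's inequality. Since $1+\frac1{2\beta}\ge\beta^{-1/2}$, we have $\log(1+\frac1{2\mu})\ge\varepsilon h/2$. Hence $t\ge h/(150n)$. $\square$

Theorem B gives (2) in each of the following cases.

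* **$\delta=0$, or more generally $\delta\le\varepsilon\beta^{c_0}$ for a fixed $c_0\in(0,1]$.** Then $\gamma\le\beta^{c_0}$, so $h\ge c_0\log(1/\beta)/(2\xi)$.
* **Arbitrary $(\varepsilon,\delta)$, with a constant depending on $\beta$.** We have $A\ge1/(1+2\gamma)$ and $\varepsilon\gamma\le\delta$, so $h\ge1/(\varepsilon+2\delta)\ge1/(2\xi)$.
* **Arbitrary parameters, if competing tests must be $(\xi,0)$-private**, as dpMMD and dpHSIC are. Apply Theorem B with privacy parameters $(\xi,0)$.

In each case, Theorems A and B show that both tests are minimax rate optimal when $\alpha\asymp\beta$, for all sample sizes.

## 5. The sharp rate when δ > 0

This section shows that $h$ cannot be replaced by $\log(1/\beta)/\xi$. We use the truncated Laplace noise of Geng, Ding, Guo and Kumar [GDGK].

**Theorem C.** Let $\delta>0$ and $B+1\ge1/\alpha$. Run either kernel test with $\sigma=2\Delta/\varepsilon$ and with noise density $(\frac12+\gamma)e^{-|z|}$ on $[-A,A]$. The resulting test is $(\varepsilon,\delta)$-private and has level $\alpha$. Its type II error is at most $\beta$ whenever
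$$D\ge12\Delta\sqrt{nu}+8\Delta\min\{u,A\}/\varepsilon .$$

*Proof.* Since $(\frac12+\gamma)e^{-A}=\gamma$, the density integrates to one. Its tail function is
$$G(z)=\mathbb P(\zeta_0>z)=(\tfrac12+\gamma)e^{-z}-\gamma\le\tfrac12e^{-z}\qquad(0\le z\le A).$$
So the density equals $\gamma+\min\{G,1-G\}$ on $[-A,A]$ and vanishes elsewhere. Hence $\log(G+\gamma)$ and $\log(1-G+\gamma)$ are 1-Lipschitz.

The threshold $\theta$ of Section 2 now moves by at most $\varepsilon$. Therefore $p+\gamma\le e^\varepsilon(p'+\gamma)$ for either decision, which is $(\varepsilon,\delta)$-privacy. The proof of the level is unchanged. For the power, use (5) with $q=\min\{u,A\}$. $\square$

Since $D$ is bounded, Theorems A, B and C determine the minimax rate. If $d>0$, $\alpha,\beta<1/5$ and $\alpha\asymp\beta$, then for all $\varepsilon$, $\delta$ and sample sizes,
$$\rho^*\asymp\min\left\{1,\ \sqrt{\frac{\log(1/\beta)}n}+\frac1{n\varepsilon}\min\Big\{\log\frac1\beta,\ \log\Big(1+\frac{e^\varepsilon-1}{2\delta}\Big)\Big\}\right\}.$$
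The constants depend only on the kernels and on the bounds for $\alpha/\beta$.

**Counterexample to (2).** Take fixed Gaussian kernels, $m=n$, $\alpha=\beta=1/n$ and $\varepsilon=\delta=n^{-3/4}$. Then $A\le\log2$, so Theorem C gives $\rho^*=O(n^{-1/4})$. But $\xi\sim2n^{-3/4}$, so (2) would give $\rho^*\gtrsim n^{-1/4}\log n$.

The slip is in the privacy part of the proof of [KS, Theorem 8]. That proof requires
$$\|P_0-Q_0\|_1\le\frac{\min\{\log(1/(4\beta)),\,1\}}{20n(\varepsilon+\delta)},$$
and then chooses $P_0,Q_0$ as if this minimum were always $\log(1/(4\beta))$.
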